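\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\one{\mathbf{1}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\ord{\operatorname{ord}}
\def\Lg{L_{\widehat{\mathfrak{g}}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}

\title{Reverse Module Categories of Affine Vertex Operator Algebras of Types $G_2$ and $F_4$}
\author{Claude}
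\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the reverse of the module category of every simple affine vertex operator algebra at positive integral level is the module category of a strongly regular vertex operator algebra. The cases left open by earlier work are $G_2$ and $F_4$ at levels $k\ge 3$. For these two types and every $k$, we show that the commutant of the diagonal affine subalgebra of $V_{E_8}^{\otimes k}$ is strongly regular and realizes the reverse category. We obtain this commutant by gluing non-unitary principal $W$-algebras and then changing the conformal vector. The last step rests on a general theorem: a simple regular $C_2$-cofinite vertex operator algebra whose lowest weight is smaller than that of all its other simple modules is strongly regular for a suitable conformal vector.
\end{abstract}

\section{Introduction}

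A strongly regular vertex operator algebra $V$ has a modular tensor category $\cM_V$ of modules \cite{Huang}. Replacing the braiding $c_{X,Y}$ by $c_{Y,X}^{-1}$ gives a second modular tensor category $\ol{\cM_V}$. Dong, Ng and Ren \cite{DNR} conjectured that this category again comes from a vertex operator algebra. They showed that it comes from a strongly regular algebra $U$ exactly when $V$ and $U$ are mutual commutants in a holomorphic vertex operator algebra. In that case $\ol{\cM_V}$ is called realizable.

The closest earlier work is that of Dong, Li, Ren and Wang \cite{DLRW}. They prove realizability for the affine vertex operator algebras $\Lg(k,0)$ of types $A,B,C,D,E$ at all positive integral levels. For $G_2$ and $F_4$ they reach $k=1,2$, using $V_{E_8}$ and two holomorphic algebras of central charge $24$. Their arguments at general level depend on cosets that were already known to be rational, such as those of \cite{ACL}, and no comparable family was available for $G_2$ or $F_4$.

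We settle all the remaining levels, and the answer is explicit. Let $\g$ be of type $G_2$ or $F_4$, embedded in $E_8$ with Dynkin index one, so that $\Lg(k,0)$ embeds diagonally in $V_{E_8}^{\ot k}$. Our main result, Theorem \ref{thm:main}, says that
\[
U=C_{V_{E_8}^{\ot k}}\bigl(\Lg(k,0)\bigr)
\]
is strongly regular for every $k\ge1$, that its commutant is $\Lg(k,0)$, and that
\[
\ol{\cM_{\Lg(k,0)}}\simeq\cM_U .
\]
The rationality and $C_2$-cofiniteness of these cosets are part of the assertion. Together with \cite{DLRW}, this proves the conjecture for all affine and all parafermion vertex operator algebras at positive integral level. The conjecture for an arbitrary strongly regular $V$ remains open.

The proof has three parts. The first concerns algebras that are not of CFT type. Dong and Mason \cite{DMshift} produced such algebras by shifting the conformal vector of a strongly regular one; see also \cite{MY}. We prove a converse. If $U$ is simple, regular and $C_2$-cofinite, and $U$ is its own unique simple module of minimal weight, then the shift can be undone (Theorem \ref{thm:shift}). No current is given in advance, and negative weights are allowed. The last step of the proof is related to the positivity theorem of Li and Liu \cite{LiLiu} for simple currents of order two.

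The second part compares the braided categories of rational principal $W$-algebras of types $G_2$ and $F_4$ at different levels (Theorem \ref{thm:reverse}). Related results at admissible level are proved in \cite{CGY,LiuWang} for type $A$, and in \cite{KZKL}, where the non-simply-laced types require a hypothesis on the Kazhdan--Lusztig equivalence. We do not use these results. Instead, we compute link invariants from a Knizhnik--Zamolodchikov equation and recover the category from them, adapting the invariant theory of Hagge and Titsworth \cite{HT}.

The third part glues $W$-algebras along a chain, using two of them for each unit of level in type $F_4$ and four in type $G_2$. The gluing operation is that of \cite{CKM1}, and the use of chains is suggested by the duality walls of \cite{CG}. The glued algebra has the right category but contains negative weights. The first part removes them, and a character computation identifies the result. The Urod algebras of \cite{BFL,ACF} are a precedent for a unitary algebra appearing, with a shifted conformal vector, in an extension of non-unitary $W$-algebras.

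Section 2 collects the known results that we use. Sections 3, 4 and 5 carry out the three parts in the order above, and Section 6 contains the applications.

\section{Basics on vertex operator algebras and tensor categories}

In this section we fix conventions and state the results on which the paper depends.

A vertex operator algebra is $\Z$-graded, with finite-dimensional weight spaces and weights bounded below. Negative weights are allowed unless CFT type is assumed. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$ and $\partial=L(-1)$. For $a$ of weight $n$ we put $o(a)=a_{(n-1)}$, and we extend $o$ linearly. The lowest weight of a simple module $M$ is denoted by $h_M$.

An algebra is \emph{regular} if every weak module is a direct sum of simple ordinary modules. It is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type; it is then regular \cite{ABD}, and its module category is modular \cite{Huang}. As in \cite{DLRW}, a simple regular algebra $V$ of CFT type is \emph{strongly regular} if $h_M>0$ for every simple module $M\not\cong V$.

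Put $x=e^{2\pi i\tau}$ and $Z_M(a,\tau)=\tr_M o(a)x^{L(0)-c/24}$, and let
\[
L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n).
\]
The following theorem does not require CFT type.

\begin{thm}[\cite{Zhu,DLM,vE}]\label{thm:modular}
Let $U$ be a regular $C_2$-cofinite vertex operator algebra.
\begin{enumerate}[label=(\arabic*)]
\item The central charge and the numbers $h_M$ are rational. There is a matrix $S$, indexed by the simple modules, such that $Z_M(a,-1/\tau)=\tau^j\sum_NS_{MN}Z_N(a,\tau)$ whenever $L[0]a=ja$.
\item Let $\sigma$ be an automorphism of finite order, and suppose that $U$ is $g$-rational for all $g\in\langle\sigma\rangle$. Then the character of a simple $\sigma$-twisted module at $\tau$ is a linear combination of the values at $-1/\tau$ of functions $\tr_N\phi_Nx^{L(0)-c/24}$. Here $N$ runs over the simple $\sigma$-stable modules, and $\phi_N$ is an operator of finite order implementing $\sigma^{\pm1}$ on $N$.
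\end{enumerate}
\end{thm}

\begin{thm}[\cite{HKL,CKM2}]\label{thm:ext}
Let $V$ be strongly rational, and let $A\in\cM_V$ be a connected commutative separable algebra with trivial twist. Then $A$ is a simple vertex operator algebra extending $V$, possibly with negative weights. Its ordinary modules form the semisimple category of local $A$-modules in $\cM_V$.
\end{thm}

Such an extension is $C_2$-cofinite, because every simple $V$-module is so \cite{ABD}. It is also regular. Indeed, a weak $A$-module is a sum of simple $V$-modules $N$, and the $A$-submodule generated by $N$ is a quotient of $A\bt N$, hence ordinary.

We apply Theorem \ref{thm:ext} to tensor products of canonical algebras. For a modular category $\cE$, the canonical algebra is $\bigoplus_X X\bt X^*\in\cE\bt\ol{\cE}$, where $X$ runs over the simple objects. It satisfies the hypotheses of the theorem and is its own unique simple local module \cite{DMNO,CKM1}.

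\begin{thm}[{\cite{DNR}, see \cite[Theorem 3.1]{DLRW}}]\label{thm:DNR}
For strongly regular $V$ and $U$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\ol{\cM_V}$ and $\cM_U$ are braided equivalent.
\item $V\ot U$ is a conformal subalgebra of a holomorphic vertex operator algebra $H$ with $C_H(V)=U$ and $C_H(U)=V$.
\end{enumerate}
\end{thm}

We say that $\ol{\cM_V}$ is \emph{realizable} if such a $U$ exists. The conjecture of \cite{DNR}, in the strong form studied in \cite{DLRW}, reads as follows.

\begin{conj}\label{conj}
The category $\ol{\cM_V}$ is realizable for every strongly regular vertex operator algebra $V$.
\end{conj}

\section{Shifts of conformal vectors}

In this section we show how to remove negative weights by changing the conformal vector. Throughout, $(U,\omega)$ is simple, regular and $C_2$-cofinite, and
\begin{equation}\label{eq:hyp}
h_M>h_U\quad\text{for every simple module }M\not\cong U .
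\end{equation}
We put $m=-h_U$ and $U_{\le n}=\bigoplus_{i\le n}U_i$.

The quotient $R=U/C_2(U)$ is a finite-dimensional graded Poisson algebra, with product $a_{(-1)}b$ and bracket $a_{(0)}b$. By a \emph{character} we mean an algebra homomorphism $\psi:R\to\C$, regarded as a functional on $U$. Elements of nonzero degree are nilpotent, so $\psi$ is supported on $U_0$. Derivations of $R$ take values in the nilradical, so $\psi(a_{(0)}b)=0$. Also $\psi\circ\partial=0$.

On the lowest weight space $U_{-m}$, the relations of the Zhu algebra give
\[
o(a)o(b)=o(a_{(-1)}b+\cdots),\qquad o(a_{(-2)}b+\cdots)=0,
\]
where the dots denote terms of lower weight. Hence $o(U_{\le-1})$ is a nilpotent ideal of the algebra $o(U_{\le0})\subset\operatorname{End}U_{-m}$, and the quotient is a homomorphic image of $R_0$. So there are integers $n_\psi\ge0$, not all zero, with
\begin{equation}\label{eq:top}
\tr_{U_{-m}}o(a)=\sum_\psi n_\psi\,\psi(a)\qquad(a\in U_{\le0}).
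\end{equation}

Fix a character $\chi$ with $n_\chi>0$, and define $\Phi(a,b)=\chi(Y(a,1)b)$. For $a\in U_i$ and $b\in U_j$ we have $\chi(Y(a,z)b)=\Phi(a,b)z^{-i-j}$, and
\begin{equation}\label{eq:support}
\Phi(a,b)=0\ \text{ if }i+j<0,\qquad \Phi(a,b)=\chi(a)\chi(b)\ \text{ if }i+j=0 .
\end{equation}
If $n\ge0$ and $\chi\circ a_{(n)}=0$, the commutator formula gives
\begin{equation}\label{eq:ward}
\sum_{j=0}^n\binom nj\Phi(a_{(j)}b,c)=-\Phi(b,a_{(n)}c).
\end{equation}

\begin{lem}\label{lem:nondeg}
If $\Phi(a,b)=0$ for all $b$, then $a=0$.
\end{lem}

\begin{proof}
We have $\chi(Y(a,z)\partial b)=-\frac{d}{dz}\chi(Y(a,z)b)$. So each Laurent polynomial $\chi(Y(a,z)b)$ vanishes to infinite order at $z=1$, and is zero. By skew-symmetry, $\chi(b_{(n)}a)=0$ for all $b$ and $n$. If $a\ne0$, the vectors $b_{(n)}a$ span $U$ by simplicity, which contradicts $\chi(\one)=1$.
\end{proof}

The next lemma produces the current by which we shall shift.

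\begin{lem}\label{lem:current}
There is $J\in U_1$ with $\chi\circ L(1)=2\,\chi\circ J_{(1)}$.
\end{lem}

\begin{proof}
Both sides are supported on $U_1$, where $B(a,b)=\chi(a_{(1)}b)$ is a symmetric bilinear form. It suffices to prove that $\chi(L(1)a)=0$ for every $a$ in the radical of $B$.

Let $\psi$ be a character, and let $\varphi$ be either $\psi\circ L(1)$ or $\psi\circ b_{(1)}$. The commutator formula gives
\[
\varphi(u_{(-1)}v)=\psi(u)\varphi(v)+\varphi(u)\psi(v).
\]
Choose $e\in U_0$ with $\psi(e)=\delta_{\psi,\chi}$ for all $\psi$, and replace $a$ by $e_{(-1)}a$. Then $a$ stays in the radical and $\chi(L(1)a)$ is unchanged, while now $\psi(L(1)a)=0$ for all $\psi\ne\chi$.

Since $\chi\circ a_{(1)}=0$, equation \eqref{eq:ward} gives
\[
\Phi\bigl((a_{(0)}+a_{(1)})b,c\bigr)=-\Phi(b,a_{(1)}c).
\]
The operator $a_{(1)}$ is locally nilpotent. By Lemma \ref{lem:nondeg}, $a_{(0)}+a_{(1)}$ therefore has no nonzero eigenvalue on the finite-dimensional space $U_{\le n}$. So $a_{(0)}$ is nilpotent on every $U_n$, and $Z_U(a,\tau)=0$.

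Write $a=\sum_{j\le1}a^{[j]}$ with $L[0]a^{[j]}=ja^{[j]}$. Then $a^{[0]}\in-\frac12L(1)a+U_{\le-1}$. By Theorem \ref{thm:modular}(1), we have $Z_U(a^{[j]},-1/\tau)=\tau^jg_j(\tau)$, where the functions $g_j$ have a common integral period. Translating $\sum_j\tau^jg_j(\tau)=0$ by multiples of that period shows that every $g_j$ vanishes. Thus $Z_U(a^{[0]},\tau)=0$. By \eqref{eq:top}, the leading coefficient of this series is $-\frac12n_\chi\,\chi(L(1)a)$.
\end{proof}

\begin{prop}\label{prop:half}
There are a conformal vector $\omega'\in U_2$, with modes $L'(n)$, and a vector $J\in U_1$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $L'(0)=L(0)-J_{(0)}$ is semisimple with eigenvalues in $\frac12\Z_{\ge0}$ and kernel $\C\one$, and $\chi\circ L'(1)=0$.
\item $J$ is primary of weight one for $\omega'$. Moreover, $J_{(0)}J=0$ and $J_{(1)}J=\beta\one$ for some $\beta\in\C$.
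\item $\omega-(\omega'-\partial J)\in\partial^2U$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $J$ from Lemma \ref{lem:current}. The modes of index $0,1,2$ of $\omega+\partial J$ are
\[
\partial,\qquad D=L(0)-J_{(0)},\qquad E=L(1)-2J_{(1)},
\]
and $\chi\circ E=0$. We have $\Phi(\partial b,c)=-\Phi(L(0)b,c)-\Phi(b,L(0)c)$, so \eqref{eq:ward} with $n=2$ becomes
\begin{equation}\label{eq:key}
\Phi\bigl((2D-L(0)+E)b,c\bigr)=\Phi\bigl(b,(L(0)-E)c\bigr).
\end{equation}
Since $E$ lowers weights by one, $L(0)-E$ is diagonalizable with integral eigenvalues, and its $j$-eigenspace lies in $U_{\le j}$. By Lemma \ref{lem:nondeg}, $2D-L(0)+E$ is then diagonalizable with integral eigenvalues on each $U_{\le i}$. The same holds for the induced operator $2D-i$ on $U_i$.

Let $0\ne b\in U_i$ satisfy $Db=db$. Add terms of lower weight to obtain an eigenvector $\tilde b$ of $2D-L(0)+E$ with eigenvalue $j=2d-i$. By \eqref{eq:key} and Lemma \ref{lem:nondeg}, there is $c\in U_{\le j}$ with $\Phi(\tilde b,c)\ne0$. Now \eqref{eq:support} shows that $2d=i+j\ge0$, and that $\chi(b)\ne0$ if $d=0$. Hence $D$ defines a vertex algebra grading
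\[
U=\bigoplus_{d\in\frac12\Z_{\ge0}}U^d,\qquad U^0=\C\one .
\]
As $\chi\circ D=0$, the functional $\chi$ vanishes on $U^d$ for $d\ne0$.

Write $v^{(d)}$ for the component of $v$ in $U^d$. The operators $\omega_{(0)},\omega_{(1)},J_{(0)}$ are homogeneous for $D$, of degrees $1,0,0$. So the modes of index $0$ and $1$ of $\omega^{(d)}$ vanish for $d\ne2$, and the mode of index $0$ of $J^{(d)}$ vanishes for $d\ne1$. Replace $J$ by $J^{(1)}$, and put $\omega'=\omega^{(2)}+\partial J$. This is the component in $U^2$ of the vector considered above, so
\[
\omega'_{(0)}=\partial,\qquad \omega'_{(1)}=D,\qquad \chi\circ\omega'_{(2)}=0 .
\]
In particular $\omega'_{(2)}U^1=0$. We have $\omega'_{(3)}\omega'\in\C\one$, and skew-symmetry then gives $\omega'_{(2)}\omega'=0$. Thus $\omega'$ is a conformal vector, and (1) holds. Since $J\in U_1\cap U^1$, so does (2).

Finally, let $\eta=\omega^{(d)}$ with $d\ne2$. We may assume $d\ne0$, since $U^0\subset U_0$. Skew-symmetry gives $0=\eta_{(1)}\omega'\in d\eta+\partial U$. So $\eta=\partial y$ with $y\in U^{d-1}$, and $y_{(0)}=-\eta_{(1)}=0$. Then $0=y_{(0)}\omega'\in(d-2)\eta+\partial^2U$, which proves (3).
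\end{proof}

By (3), the conformal vectors $\omega$ and $\omega'-\partial J$ give the same operators $L(-1)$ and $L(0)$ on every module. We may therefore assume that $\omega=\omega'-\partial J$. Then \eqref{eq:key} holds with $D=L'(0)$ and $E=L'(1)$.

For $t\in\Q$ and a weak module $M$, let $M^t$ be the space $M$ with vertex operators $Y(\Delta(tJ,z)a,z)$, where
\[
\Delta(J,z)=z^{J_{(0)}}\exp\sum_{n\ge1}\frac{J_{(n)}}{-n}(-z)^{-n}.
\]
By Li's theorem \cite[Proposition 5.4]{Li}, $M\mapsto M^t$ is an equivalence onto the category of weak modules twisted by $\sigma_t=e^{-2\pi itJ_{(0)}}$. The weight operator of $M^t$ is
\begin{equation}\label{eq:flow}
L^t(0)=L(0)+tJ_{(0)}+t\beta+\tfrac12t^2\beta .
\end{equation}

\begin{lem}\label{lem:twisted}
The number $\beta$ is rational. On every simple module, $J_{(0)}$ is semisimple with rational eigenvalues, and $L^t(0)\ge-m$ for all $t\in\Q$.
\end{lem}

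\begin{proof}
Let $M$ be simple. For $t\in2\Z$ we have $\sigma_t=1$, so $M^t$ is a simple weak module. By regularity it is ordinary, with rational weights. This proves the first two assertions.

For any $t\in\Q$, the operator $L^t(0)$ is, up to a constant, a convex combination of two such operators with $t\in2\Z$. So it is bounded below and has finite-dimensional eigenspaces. It follows that $U$ is $\sigma_t$-rational for every $t\in\Q$. Theorem \ref{thm:modular}(2) and then (1) give, for $y>0$,
\[
Z_{M^t}(\one,iy)\le C\sum_NZ_N(\one,i/y)\le C'\sum_NZ_N(\one,iy).
\]
Letting $y\to\infty$ and using \eqref{eq:hyp}, we obtain $h_{M^t}\ge-m$.
\end{proof}

It remains to exclude half-integral weights and to prove positivity.

\begin{thm}\label{thm:shift}
Let $U$ be a simple regular $C_2$-cofinite vertex operator algebra satisfying \eqref{eq:hyp}, and let $\omega'$ and $J$ be as in Proposition \ref{prop:half}. Then $(U,\omega')$ is strongly regular. Moreover, $\beta=2m$, and $J_{(0)}$ has integral eigenvalues on every module.
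\end{thm}

\begin{proof}
Lemma \ref{lem:twisted} shows that $\beta\ge0$. If $\beta=0$, it also shows that $J_{(0)}=0$ on all modules, and the theorem follows. Assume $\beta>0$.

Let $U(\gamma)$ be the $\gamma$-eigenspace of $J_{(0)}$. When it is nonzero, let $l(\gamma)$ be its lowest $L(0)$-weight. Minimizing \eqref{eq:flow} over $t$ gives
\[
w(\gamma):=l(\gamma)+m-\frac{(\gamma+\beta)^2}{2\beta}\ge0 .
\]
In particular $U_{-m}\subset U(-\beta)$. Since $l(0)=0$, we also have $m\ge\beta/2$.

The contragredient of $(U,\omega)$ has lowest weight $-m$, so it is isomorphic to $U$ by \eqref{eq:hyp}. Thus $U$ has a nondegenerate symmetric invariant form $(\,,)$. From $L(1)J=2\beta\one$ we see that this form pairs $U(\gamma)$ with $U(-2\beta-\gamma)$. Now $U(0)$ has nonnegative weights, with weight zero space $\C\one$. Hence $U(-2\beta)$ has nonnegative weights, and its weight zero space is spanned by a vector $\xi$ with $(\xi,\cdot)=\chi$.

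Choose $u\in U_{-m}$ with $(u,u)\ne0$. Since $(\one,Y(u,z)u)=\pm z^{2m}(u,u)$, we have
\begin{equation}\label{eq:uu}
Y(u,z)u=z^{2m}\bigl(c_0\xi+O(z)\bigr),\qquad c_0\ne0 .
\end{equation}

Let $0\ne v\in U(\gamma)$ have weight $l=l(\gamma)$. Then $L(1)v=L'(1)v=0$, so $v$ is an eigenvector of $2D-L(0)+E$ with eigenvalue $l-2\gamma$. By \eqref{eq:key}, there is $c\in U_{\le l-2\gamma}$ with $\Phi(v,c)\ne0$. Skew-symmetry and invariance give
\[
\bigl(e^{L(1)}c,\,Y(\xi,-1)v\bigr)=\pm\Phi(v,c)\ne0 .
\]
The coefficient of $z^j$ in $Y(\xi,z)v$ has weight $l+j$. Hence $\ord_zY(\xi,z)v\le-2\gamma$.

Put $n=\ord_zY(u,z)v$. By \eqref{eq:uu}, the fields $Y(u,z_1)$ and $Y(u,z_2)$ commute. So $Y(u,z_1)Y(u,z_2)v$ lies in $(z_1z_2)^nU[[z_1,z_2]]$. It is divisible by $(z_1-z_2)^{2m}$, and at $z_1=z_2=z$ the quotient equals $c_0Y(\xi,z)v$. Therefore $2n\le-2\gamma$. The leading coefficient of $Y(u,z)v$ is a nonzero vector of $U(\gamma-\beta)$ of weight $l-m+n$. Consequently
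\begin{equation}\label{eq:descent}
w(\gamma-\beta)-w(\gamma)\le\bigl(\tfrac12\beta-m\bigr)+(n+\gamma),\qquad n\in\Z,\quad n\le-\gamma .
\end{equation}

If $m>\beta/2$, iterating \eqref{eq:descent} contradicts $w\ge0$. So $\beta=2m\in2\Z$. If some eigenvalue $\gamma$ lies in $\frac12+\Z$, then so does $\gamma-\beta$, and each iteration lowers $w$ by at least $\frac12$. This is again impossible. Thus $L'(0)$ has integral eigenvalues on $U$, and $(U,\omega')$ is of CFT type.

Now $\sigma_{-1}=1$, so $M\mapsto M^{-1}$ permutes the simple modules, and $L^{-1}(0)=L'(0)-m$. The module $U^{-1}$ has lowest weight $-m$, so $U^{-1}\cong U$. For $M\not\cong U$ we then have $M^{-1}\not\cong U$, and \eqref{eq:hyp} gives $L'(0)>0$ on $M$. Hence $(U,\omega')$ is strongly regular.

The isomorphism $U^{-1}\cong U$ sends $\one$ to a vector $u'\ne0$ with $\partial u'=-J_{(-1)}u'$. Let $M$ be simple. Choose joint eigenvectors $v\in M$ and $v'\in M'$ of $L(0)$ and $J_{(0)}$, of minimal total weight, such that $F(z)=\langle v',Y(u',z)v\rangle\ne0$. By minimality, $zF'(z)=-\gamma F(z)$, where $J_{(0)}v=\gamma v$. So $\gamma\in\Z$. All eigenvalues of $J_{(0)}$ on $M$ are congruent modulo $\Z$, which proves the last assertion.
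\end{proof}

\section{Reverse categories for $W$-algebras}

In this section we prove that certain factors of the module categories of $W$-algebras are reverse to each other. Here and in Section 5, $\g$ is of type $G_2$ or $F_4$. Its rank, lacing number, dual Coxeter number and Coxeter number are
\[
(\ell,r,h^\vee,h)=(2,3,4,6)\quad\text{or}\quad(4,2,9,12).
\]
Long roots have norm $2$, the highest root is $\theta$, and $W$ is the Weyl group. The weight lattice $P$ equals the root lattice, and its dual is the coroot lattice $Q^\vee$. We have $rP\subset Q^\vee\subset P$ and $-1\in W$, and $r(\lambda,\lambda)\in2\Z$ for $\lambda\in P$. Since $\g$ is its own Langlands dual, there is an isomorphism $\iota:Q^\vee\to P$ that respects dominance, sends $\rho^\vee$ to $\rho$, and satisfies $(\mu,\mu')=r(\iota\mu,\iota\mu')$. Put
\[
c_\lambda=\tfrac12(\lambda,\lambda+2\rho),\qquad
s_{\lambda\lambda'}(\hbar)=\sum_{w\in W}\epsilon(w)e^{-2\pi i\hbar(\lambda+\rho,\,w(\lambda'+\rho))}.
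\]

Let $p\ge h^\vee$ and $q\ge h+2$ satisfy $\gcd(q,rp)=1$. We write $\cW(p,q)$ for the simple principal $W$-algebra of $\g$ at level $p/q-h^\vee$.

\begin{thm}[\cite{FKW,A1,A2,A3,AvE}]\label{thm:W}
The algebra $\cW(p,q)$ is strongly rational. Its simple modules $L(\lambda,\mu)$ are indexed by the dominant $\lambda\in P$ and $\mu\in Q^\vee$ with $(\lambda+\rho,\theta)<p$ and $(\mu+\rho^\vee,\theta)<q$. The lowest weight space of $L(\lambda,\mu)$ is one-dimensional, of weight
\[
\frac{|q(\lambda+\rho)-p(\mu+\rho^\vee)|^2-|q\rho-p\rho^\vee|^2}{2pq},
\]
and the character is
\[
\eta(\tau)^{-\ell}\sum_{w\in W}\epsilon(w)\sum_{\alpha\in Q^\vee}x^{|qw(\lambda+\rho)-p(\mu+\rho^\vee)+pq\alpha|^2/2pq}.
\]
The $S$-matrix of the trace functions is proportional to $s_{\lambda\lambda'}(q/p)\,s_{\iota\mu,\iota\mu'}(rp/q)$.
\end{thm}

The last statement is \cite[Corollary 8.4]{AvE}. The cross terms in that formula are trivial here, because $(P,Q^\vee)\subset\Z$. By the Verlinde formula and \cite{Muger},
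\[
\cM_{\cW(p,q)}\simeq\cC(p,q)\bt\cD(p,q),
\]
where the two modular factors have simple objects $L(\lambda,0)$ and $L(0,\mu)$. We label $L(0,\mu)$ by the weight $\iota\mu$. To each of the following categories we assign a \emph{parameter} $\hbar$:
\[
\cM_{\Lg(p-h^\vee,0)}:\ \hbar=\frac1p,\qquad
\cC(p,q):\ \hbar=\frac qp,\qquad
\cD(p,q):\ \hbar=\frac{rp}q .
\]

In each case the simple objects are self-dual, the $S$-matrix is proportional to $s(\hbar)$, and the twist of $\lambda$ is $e^{2\pi i\hbar c_\lambda}$. The dimension of $\lambda$ is its quantum dimension at $\hbar$. The Verlinde formula gives a surjection from the representation ring of $\g$ onto the Grothendieck ring. It reflects $\lambda+\rho$ into the fundamental alcove of $W\ltimes pQ^\vee$ in the first two cases, and of $W\ltimes qP$ in the third. The image of an irreducible representation $\lambda$ is zero or, up to sign, a simple class with twist $e^{2\pi i\hbar c_\lambda}$. In particular, the labels and fusion rules depend only on $\pm\hbar$ modulo $r$.

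We compare these categories through their link invariants. The closed-orbit argument in the next lemma is due to Hagge and Titsworth \cite{HT}.

\begin{lem}\label{lem:links}
Let $\cC$ and $\cC'$ be modular categories with the same labels and fusion rules. If their invariants agree on all framed links colored by simple objects, then there is a braided equivalence $\cC\simeq\cC'$ preserving the labels.
\end{lem}

\begin{proof}
Identify the spaces $\Hom(X_k,X_i\ot X_j)$ in both categories with fixed vector spaces $H_{ij}^k$. The associativity and braiding matrices, together with their inverses, form a point in a representation of the reductive group $G=\prod GL(H_{ij}^k)$. It suffices to show that the two points lie in one orbit.

The $G$-invariant polynomials are spanned by complete contractions of these tensors. Up to a monomial in the dimensions $d_i$, such a contraction is the value of a trivalent ribbon graph whose vertices are matched in pairs, each pair being summed over dual bases. Bring the two vertices of each pair together by an isotopy. The sum over dual bases is then $d_k$ times the projection of $X_i\ot X_j\ot X_k^*$ onto its trivial isotypic component. By modularity, this projection is given by a loop around the three strands, colored by $\sum_ld_lX_l/\sum_ld_l^2$. So every contraction is a linear combination of link invariants, with coefficients depending only on the $d_i$. Thus no invariant polynomial separates the two points.

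It remains to show that the orbits are closed. A point of an orbit closure satisfies the pentagon and hexagon equations, so it defines a semisimple braided monoidal category with the given fusion rules. For each $i$, consider the associator of $X_i\ot X_i^*\ot X_i\to X_i$ and its inverse. The product of their entries between the trivial channels is $G$-invariant and nonzero. Hence the limiting category is rigid. The stabilizer of a braided fusion category consists of the braided tensor structures on the identity functor. By Ocneanu rigidity \cite{ENO}, its dimension is the number of simple objects. So all orbits in the closure have the same dimension, and the orbit is closed.
\end{proof}

\begin{lem}\label{lem:KZ}
Let $M$ be the simple object with label $\lambda$ in one of the above categories, with parameter $\hbar$. Let $X$ be the irreducible $\g$-module of highest weight $\lambda$. Then the braid group representation $\Hom(M^{\bt n},\one)$ embeds in a representation having the same character as the monodromy representation of the Knizhnik--Zamolodchikov equation on $X^{\ot n}$ with parameter $\hbar$.
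\end{lem}

\begin{proof}
By the construction of the braiding, $\Hom(M^{\bt n},\one)$ is the space of genus zero correlation functions of $n$ copies of $M$, with the vacuum at infinity. Braids act by analytic continuation. In the affine case the lemma is therefore standard.

For a $W$-algebra, put $\kappa=1/\hbar$. In the case of $\cD(p,q)$, we use Feigin--Frenkel duality \cite{FF,AFO} to regard $\cW(p,q)$ as the simple $W$-algebra at level $\kappa-h^\vee$. Let $\mathbb V$ be the Weyl module of that level induced from $X$, let $V^\kappa$ be the universal affine algebra, and let $\mathcal F$ be the ghost algebra of the Drinfeld--Sokolov complex. In both cases $2j\kappa/(\alpha,\alpha)\notin\Z$ for $\alpha>0$ and $1\le j\le\operatorname{ht}\alpha$. Under this condition the reduction functor is exact on the block of $\mathbb V$, and it sends the simple quotient of $\mathbb V$ to $M$ \cite[Section 8.3]{A1}. So $M$ is a quotient of the module $T=H^0(\mathbb V\ot\mathcal F)$ over $\cW^\kappa=H^0(V^\kappa\ot\mathcal F)$.

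Let $f=\sum f_i$ be the principal nilpotent element, and let $\hat a$ denote the current $a\in\g$ with its ghost correction. As in \cite[Section 15.2]{FBZ}, the complex $\mathbb V\ot\mathcal F$ is quasi-isomorphic to the subcomplex generated from $X$ by the currents $\hat a$, $a\in\mathfrak b_-$, and the ghosts of degree one. Filter this subcomplex by $\rho^\vee$-weight. The leading part of the differential does not involve $X$. Its cohomology is spanned by products of negative modes of the $\hat a$, $a\in\g^f$, applied to $X$, and these currents are the leading terms of the generators of $\cW^\kappa$. This gives two facts.
\begin{enumerate}[label=(\alph*)]
\item Each weight vector $y\in X$ extends to a cocycle $\tilde y$. The difference $\tilde y-y$ is a sum of terms of greater $\rho^\vee$-weight, obtained from $X$ by applying negative modes of the $\hat a$, $a\in\mathfrak b_-$.
\item $T$ is generated from the classes of the $\tilde y$ by the modes $v_{(-j)}$, where $j\ge1$ and $v\in\cW^\kappa$ has positive weight.
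\end{enumerate}

Let $A$ be a vertex superalgebra, $\chi$ a character of $A/C_2(A)$, and $N$ an $A$-module. For distinct points $z_1,\dots,z_n\in\C$, call a functional $\Psi$ on $N^{\ot n}$ a \emph{$\chi$-block} if the following holds. For all $a\in A$ and $y\in N^{\ot n}$, the series $\Psi(Y(a,t-z_i)^{(i)}y)$ are the expansions of one rational function of $t$, with poles only at the $z_i$ and with value $\chi(a)\Psi(y)$ at infinity. Blocks carry the usual connection $\partial_{z_i}\Psi=\Psi\circ L(-1)^{(i)}$.

For $A=V^\kappa\ot\mathcal F$, let $\chi$ take the value $(f,a)$ on the current $a$ and vanish on the ghosts. The differential $d$ sends the ghost attached to $e_\alpha$ to $\hat e_\alpha-(f,e_\alpha)$, so $\chi\circ d=0$. The induced character of $\cW^\kappa$ is the projection onto weight zero. Since $\mathbb V\ot\mathcal F$ is an induced module, restriction to $X^{\ot n}$ identifies its $\chi$-blocks with $(X^{\ot n})^*$. By the Sugawara formula, the flat families of blocks are the solutions of
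\begin{equation}\label{eq:KZ}
\partial_{z_i}\Psi=\hbar\,\Psi\circ\Bigl(\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}+f^{(i)}\Bigr),
\end{equation}
where $\Omega$ is the Casimir tensor.

If $\Psi$ is such a block, then $\Psi\circ d$ is a block too. It vanishes on $X^{\ot n}$ by ghost degree, so it is zero. Thus $\Psi$ descends to a $\chi$-block on $T^{\ot n}$, compatibly with the connections. We claim that this map on blocks is bijective.

Since $\chi(\hat a)=0$ for $a\in\mathfrak b_-$, the block condition for these currents preserves the total $\rho^\vee$-weight. By (a), the difference
\[
\Psi(\tilde y_1\ot\cdots\ot\tilde y_n)-\Psi(y_1\ot\cdots\ot y_n)
\]
is therefore a combination of values of $\Psi$ on vectors in $X^{\ot n}$ of greater $\rho^\vee$-weight. This proves injectivity. By (b) and induction on the total conformal weight, a block on $T^{\ot n}$ is determined by its values on the vectors $\tilde y_1\ot\cdots\ot\tilde y_n$. Such blocks therefore span a space of dimension at most $(\dim X)^n$, which proves the claim.

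Correlation functions of $M$ pull back injectively to flat families of $\chi$-blocks on $T^{\ot n}$. So $\Hom(M^{\bt n},\one)$ embeds equivariantly in the solution space of \eqref{eq:KZ}. That system is triangular for the $\rho^\vee$-weight, and its diagonal part is the Knizhnik--Zamolodchikov equation.
\end{proof}

We denote irreducible $\g$-modules by their dimensions. For $G_2$,
\[
S^27=1+27,\qquad \Lambda^27=7+14,\qquad (c_7,c_{14},c_{27})=(2,4,\tfrac{14}3).
\]
For $F_4$,
\begin{gather*}
S^226=1+26+324,\qquad \Lambda^226=52+273,\\
S^252=1+324+1053,\qquad \Lambda^252=52+1274,\\
(c_{26},c_{52},c_{273},c_{324},c_{1274},c_{1053})=(6,9,12,13,18,20).
\end{gather*}
The first two categories in our list are trivial when $p=h^\vee$, and we exclude that case in the next lemma. Choose $X=7$ for $G_2$. Choose $X=26$ for $F_4$, except that $X=52$ when $\hbar$ has denominator $12$. For a constituent $\nu$ of $X\ot X$, put $\epsilon_\nu=1$ or $-1$ according as $\nu$ is symmetric or antisymmetric. The values above, with $\gcd(q,rp)=1$, show that
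\begin{equation}\label{eq:nonres}
\epsilon_\nu e^{\pi i\hbar c_\nu}\ne1\quad\text{for every nontrivial }\nu\subset X\ot X .
\end{equation}
The exception is needed because \eqref{eq:nonres} would fail for $273\subset26\ot26$ when the denominator is $12$.

Let $I_L(\hbar)$ be the quantum group invariant of a framed link $L$, with all components colored by $X$, at $v=e^{\pi i\hbar/r}$. Since the highest weight of $X$ lies in the root lattice, $I_L$ is a Laurent polynomial in $v^2$ \cite{Le}. Writing $\ol L$ for the mirror image, we thus have
\begin{equation}\label{eq:periodic}
I_L(\hbar+r)=I_L(\hbar),\qquad I_{\ol L}(\hbar)=I_L(-\hbar).
\end{equation}

\begin{lem}\label{lem:invariant}
In each of the above categories, the invariant of $L$ colored by the simple object $M$ corresponding to $X$ is $I_L(\hbar)$.
\end{lem}

\begin{proof}
Write $L$ as the plat closure of a braid $b$ on $2n$ strands, and let $\mathcal S$ be the ambient representation of Lemma \ref{lem:KZ}. By the Drinfeld--Kohno theorem \cite{Drinfeld}, $\mathcal S$ has the same character as the $R$-matrix representation on $X^{\ot2n}$. Indeed, both characters are entire in $\hbar$, and they agree as formal series. The eigenvalues of a standard generator $\sigma_j$ are therefore $\zeta\epsilon_\nu e^{\pi i\hbar c_\nu}$, where $\zeta=e^{-2\pi i\hbar c_X}$.

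Let $\Pi$ be the product of the spectral projections of $\sigma_1,\sigma_3,\dots,\sigma_{2n-1}$ for the eigenvalue $\zeta$. By \eqref{eq:nonres}, $\Pi$ is a polynomial in these generators, with coefficients holomorphic near the given $\hbar$. In the $R$-matrix representation at generic $\hbar$, it is the product of the $n$ normalized cup-cap projections. By continuity,
\[
\tr_{\mathcal S}\Pi=1,\qquad I_L(\hbar)=d^n\tr_{\mathcal S}(\Pi b),
\]
where $d$ is the quantum dimension of $X$, which is also the dimension of $M$.

The two-point function on the lowest weight space of $M$ is $z^{-2h_M}$ times a symmetric form. So the evaluation $\operatorname{ev}:M\bt M\to\one$ is an eigenvector of the braiding with eigenvalue $e^{-2\pi ih_M}=\zeta$. Hence $\operatorname{ev}^{\bt n}$ spans the image of the rank one projection $\Pi$. In the category, $\Pi$ is a product of idempotents, each of which contains the projection of $M\bt M$ onto $\one$. It follows that $\Pi$ acts on $\Hom(M^{\bt2n},\one)$ as the product of the normalized cup-cap projections. So $d^n\tr_{\mathcal S}(\Pi b)$ is also the categorical invariant of $L$.
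\end{proof}

\begin{thm}\label{thm:reverse}
Let $\cE$ and $\cE'$ be two of the above categories, with parameters $\hbar$ and $\hbar'$. If $\hbar+\hbar'\in r\Z$, then there is a ribbon equivalence $\cE\simeq\ol{\cE'}$ preserving the labels.
\end{thm}

\begin{proof}
The categories $\cE$ and $\ol{\cE'}$ have the same labels, fusion rules and twists, and we may assume that they are nontrivial. By Lemma \ref{lem:invariant} and \eqref{eq:periodic}, their invariants agree on links colored by $X$.

Let $K$ be their common complexified Grothendieck ring. Let $B\subset K$ be the smallest subalgebra that contains $X$ and is stable under the twist operator. Products in $K$ correspond to parallel copies of a link component, and the twist operator corresponds to a change of framing. So the two invariants agree on all links colored by elements of $B$. By Lemma \ref{lem:links}, it suffices to show that $B=K$. We use the fact that $B$ contains the twist eigencomponents of each of its elements.

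For $G_2$, the algebra $B$ contains $14+27$. Since $2\hbar/3\notin\Z$, it contains $14$. It thus contains both fundamental representations.

For $F_4$, suppose first that $26\in B$. Then $52+273+324\in B$. The denominator of $\hbar$ is at least $10$, so the three summands have distinct eigenvalues, and each lies in $B$. Squaring $52$ gives $1053+1274\in B$, and hence $1274\in B$ because $2\hbar\notin\Z$. So $B$ contains all four fundamental representations.

It remains to show that $26\in B$ when the denominator is $12$. The fusion rules are then those of level $3$:
\begin{align*}
52\cdot52&=1+52+324+1274,\\
52\cdot324&=52+273+324+1274+4096,\\
52\cdot273&=26+273+324+1053'+4096 .
\end{align*}
Here $c_{4096}=39/2$ and $c_{1053'}=16$. The new summands in the three lines are the pairs $\{324,1274\}$, $\{273,4096\}$ and $\{26,1053'\}$. The two members of each pair have different twists, so they all lie in $B$.
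\end{proof}

We shall also need the module of minimal weight.

\begin{lem}\label{lem:minimal}
The algebra $\cW(p,q)$ has a unique simple module of minimal weight. Its labels are determined by
\[
q(\lambda+\rho)\in W\rho+pQ^\vee,\qquad p(\mu+\rho^\vee)\in W\rho+qP .
\]
\end{lem}

\begin{proof}
The weight $\xi=q(\lambda+\rho)-p(\mu+\rho^\vee)$ is regular, because $q\nmid(\mu+\rho^\vee,\alpha)$ for every root $\alpha$. So $|\xi|\ge|\rho|$, with equality only if $\xi\in W\rho$. Equality implies the two congruences. These determine $\lambda$ and $\mu$, because $q$ is invertible on $P/pQ^\vee$ and $p$ is invertible on $Q^\vee/qQ^\vee\cong P/qP$.

To see that equality occurs, choose $a\in P$ and $b\in Q^\vee$ with $qa-pb=\rho$. For every root $\alpha$ we have $(b,\alpha)\notin q\Z$, since $0<|(\rho,\alpha^\vee)|<q$. We also have $|(a/p-b/q,\alpha)|<1/q$, since $|(\rho,\alpha)|<p$. So $a/p$ and $b/q$ lie in the same open alcove. Moving it to the fundamental alcove by $W\ltimes Q^\vee$ gives labels with $\xi\in W\rho$.
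\end{proof}

\section{Reverse categories for types $G_2$ and $F_4$}

In this section we construct the reverse of $\cM_V$ for $V=\Lg(k,0)$, and then identify the resulting algebra.

Put $s=8/\ell$. For $p>h^\vee$, define
\[
(n_0,\dots,n_s)=
\begin{cases}
(p,\ 3p-1,\ 2p-1,\ 3p-2,\ p-1)&\text{for }G_2,\\
(p,\ 2p-1,\ p-1)&\text{for }F_4 .
\end{cases}
\]
Set $n_{-1}=1$ and $n_{s+1}=-1$. Set $a_i=r$ for even $i$ and $a_i=1$ for odd $i$. Then
\begin{equation}\label{eq:rec}
n_{i-1}+n_{i+1}=a_in_i\qquad(0\le i\le s).
\end{equation}
Each pair of consecutive terms gives a $W$-algebra of the kind considered in Section 4. Let $\cW_p$ be the tensor product of these algebras:
\begin{align*}
\cW_p&=\cW(n_0,n_1)\ot\cW(n_2,n_1)\ot\cW(n_2,n_3)\ot\cW(n_4,n_3)&&\text{for }G_2,\\
\cW_p&=\cW(n_0,n_1)\ot\cW(n_2,n_1)&&\text{for }F_4 .
\end{align*}
Finally, put $\cW=\cW_{k+h^\vee}\ot\cW_{k+h^\vee-1}\ot\cdots\ot\cW_{h^\vee+1}$.

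\begin{prop}\label{prop:glue}
There is an extension $U$ of $\cW$ satisfying the hypotheses of Theorem \ref{thm:shift}. With the conformal vector given by that theorem, $V$ and $U$ are mutual commutants in a strongly regular holomorphic extension $H$ of $V\ot U$.
\end{prop}

\begin{proof}
Arrange $V$ and the tensor factors of $\cW$ in a row, in the order written. Each $W$-algebra contributes two modular factors. We attach $\cC$ to its even-indexed term $n_i$ and $\cD$ to its odd-indexed term. Two categories then meet at each junction of the row, and their parameters have the following sums.
\begin{enumerate}[label=(\arabic*)]
\item Inside $\cW_p$, the sum is $r$, by \eqref{eq:rec}.
\item Between $V$ and $\cW_p$ with $p=k+h^\vee$, it is $\frac1p+\frac{rp-1}p=r$.
\item Between $\cW_{p+1}$ and $\cW_p$, it is $\frac{rp+1}p+\frac{rp-1}p=2r$.
\end{enumerate}
The category at the far end has $p=h^\vee$ and is trivial. By Theorem \ref{thm:reverse},
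\[
\cM_{\cW}\simeq\ol{\cM_V}\bt\mathop{\boxtimes}_j\bigl(\cE_j\bt\ol{\cE_j}\bigr),
\]
where $j$ runs over the junctions inside $\cW$.

Let $U$ be the extension of $\cW$ defined by the canonical algebras at these junctions. By Theorem \ref{thm:ext} and the remarks after it, $U$ is simple, regular and $C_2$-cofinite. Its simple modules $U_\lambda$ are indexed by the labels of $\cM_V$. As a $\cW$-module, $U_\lambda$ is the sum of all simple modules with first label $\lambda$ whose labels agree at every junction. Including the canonical algebra at the first junction gives
\[
H=\bigoplus_\lambda\Lg(k,\lambda)\ot U_\lambda .
\]
This is a regular vertex operator algebra with only one simple module, and $V$ and $U$ are mutual commutants in it.

By Lemma \ref{lem:minimal}, $\cW$ has a unique simple module of minimal weight. In that lemma, $\lambda$ depends only on $p$ and on $\pm q$ modulo $rp$, and $\mu$ depends only on $q$ and on $\pm p$ modulo $q$. So the labels of this module agree at every junction. Its first label is $0$, since $q\equiv-1\pmod{rp}$ there. Hence it occurs in $U=U_0$ and in no other $U_\lambda$. This proves \eqref{eq:hyp}.

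Now apply Theorem \ref{thm:shift}, and give $H$ the conformal vector $\omega_V+\omega'$. Its weights are integers, because $J_{(0)}$ has integral eigenvalues. It is of CFT type, because $V$ and $(U,\omega')$ are strongly regular.
\end{proof}

By Theorem \ref{thm:DNR}, this already proves that $\ol{\cM_V}$ is realizable. The rest of the section identifies $H$. We write $L'(0)$ for its new weight operator, and $\mathfrak h$ for the Cartan subalgebra of $\g$.

\begin{lem}\label{lem:char}
There is an isometric embedding of $Q^\vee$ in the $E_8$ lattice $\Lambda$ such that, for $z\in\mathfrak h$,
\[
\tr_He^{2\pi iz_{(0)}}x^{L'(0)}=\Bigl(\frac{\Theta(z)}{\prod_{n\ge1}(1-x^n)^8}\Bigr)^k,\qquad
\Theta(z)=\sum_{\alpha\in\Lambda}e^{2\pi i(\alpha,z)}x^{|\alpha|^2/2}.
\]
\end{lem}

\begin{proof}
Twisting $H$ by $\Delta(-J,\cdot)$ gives a simple $H$-module, which must be isomorphic to $H$. The action of $V$ is unchanged, and by \eqref{eq:flow} the old weight operator acts as $L'(0)-m$. So the old and new characters of $H$ agree up to a power of $x$. We compute the old one.

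For $a\in P/pQ^\vee$, put
\[
\vartheta_{a,p}(z)=\sum_{\gamma\in a}e^{2\pi i(\gamma,z)}x^{|\gamma|^2/2p},\qquad
A_{\lambda,p}=\sum_{w\in W}\epsilon(w)\vartheta_{w(\lambda+\rho),p}.
\]
The character of $\Lg(p-h^\vee,\lambda)$ is $A_{\lambda,p}/A_{0,h^\vee}$. Let $\chi_{\lambda,\lambda'}$ be the sum of the characters of the simple $\cW_p$-modules that have end labels $\lambda,\lambda'$ and whose labels agree at the inner junctions. We claim that
\begin{equation}\label{eq:step}
\sum_\lambda A_{\lambda,p}(z)\,\chi_{\lambda,\lambda'}=\eta(\tau)^{-8}\,\Theta(z)\,A_{\lambda',p-1}(z).
\end{equation}
Applying \eqref{eq:step} $k$ times proves the lemma up to a power of $x$. That power is trivial, because both sides begin with $1$.

Put $\Lambda_i=P$ for even $i$ and $\Lambda_i=Q^\vee$ for odd $i$. The numerator of each character in Theorem \ref{thm:W} is the antisymmetrization of a kernel on
\[
(\Lambda_i/n_iQ^\vee)\times(\Lambda_{i+1}/n_{i+1}Q^\vee)
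\]
that is invariant under the diagonal action of $W$. The labels, shifted by $\rho$ or $\rho^\vee$, represent the free $W$-orbits in these groups, and antisymmetric functions vanish on the other orbits. So $\eta(\tau)^8$ times the left side of \eqref{eq:step} is the antisymmetrization, at $a=\lambda'+\rho$, of
\[
\sum_{\gamma_i\in\Lambda_i\ (i<s)}\ \sum_{\gamma_s\in a+n_sQ^\vee}e^{2\pi i(\gamma_0,z)}x^{N(\gamma)},
\]
where
\[
N(\gamma)=\frac{|\gamma_0|^2}{2n_0}+\sum_{i<s}\frac{|n_{i+1}\gamma_i-n_i\gamma_{i+1}|^2}{2n_in_{i+1}} .
\]
By \eqref{eq:rec},
\[
N(\gamma)=N_0(\gamma)+\frac{|\gamma_s|^2}{2n_s},\qquad
N_0(\gamma)=\frac12\sum_{i\le s}a_i|\gamma_i|^2-\sum_{i<s}(\gamma_i,\gamma_{i+1}).
\]
The form $N_0$ has the null vector $\nu=(1,3,2,3,1)$ for $G_2$ and $\nu=(1,2,1)$ for $F_4$. Substitute $\gamma_i+\nu_i\gamma_s$ for $\gamma_i$ when $i<s$; this is allowed because $rP\subset Q^\vee$. The sum then factors as $\vartheta_{a,p-1}(z)$ times
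\[
\sum_{\gamma\in\Lambda}e^{2\pi i(\gamma_0,z)}x^{N_0(\gamma,0)},\qquad \Lambda=\bigoplus_{i<s}\Lambda_i .
\]

Let $A$ be the tridiagonal matrix with diagonal $a_0,\dots,a_{s-1}$ and off-diagonal entries $-1$. It is positive definite, with $\det A=1$ and $(A^{-1})_{00}=1$. The lattice $\Lambda$, with the form $A\ot(\,,)$, is even of rank $8$. It is unimodular, because the dual lattices $P$ and $Q^\vee$ occur equally often. So it is the $E_8$ lattice. The map $\gamma\mapsto\gamma_0$ is adjoint to an embedding $Q^\vee\to\Lambda$, which is isometric because $(A^{-1})_{00}=1$. The last sum is thus $\Theta(z)$. It is $W$-invariant, so antisymmetrizing gives \eqref{eq:step}.
\end{proof}

The next fact is a special case of the structure theory of root-graded Lie algebras \cite{BZ}. We include a direct proof.

\begin{lem}\label{lem:root}
Let $\s$ be a finite-dimensional simple Lie algebra containing $\g$. Suppose that every nonzero weight of $\mathfrak h$ on $\s$ is a root of $\g$. Then $\dim\s_\theta=1$.
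\end{lem}

\begin{proof}
The space $\s_\theta$ is the top component of the grading of $\s$ by $\theta^\vee$. So it is irreducible under the centralizer of $\theta^\vee$. If a root $\delta$ is orthogonal to a long root $\alpha$, then $[\s_\delta,\s_{\pm\alpha}]=0$. Hence $\s_\theta$ is irreducible under the reductive algebra $\s_0$.

Suppose that a simple ideal $\mathfrak i$ of $\s_0$ acts nontrivially on $\s_\theta$. Then it kills no nonzero vector of $\s_\theta$. Write $\theta=\alpha+\alpha'$ with $\alpha$ and $\alpha'$ long. Since $\mathfrak i$ does not kill $[e_\alpha,e_{\alpha'}]$, we may assume that it acts nontrivially on $\s_\alpha$. The ideals $[\s_\theta,\s_{-\theta}]$ and $[\s_\alpha,\s_{-\alpha}]$ of $\s_0$ are not orthogonal to $\mathfrak i$ for the Killing form, so both contain $\mathfrak i$. Thus $\mathfrak i$ commutes with $e_\delta$ for every root $\delta$ orthogonal to $\theta$ or to $\alpha$. In types $G_2$ and $F_4$ these root vectors generate $\g$. So $\mathfrak i$ kills $e_\theta$, a contradiction. Hence $\s_0$ acts on $\s_\theta$ through its center, and $\dim\s_\theta=1$.
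\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\g$ be of type $G_2$ or $F_4$, embedded in $E_8$ with Dynkin index one, and let $k$ be a positive integer. Embed $\Lg(k,0)$ diagonally in $V_{E_8}^{\ot k}$, and let $U$ be its commutant. Then $U$ is strongly regular, the commutant of $U$ is $\Lg(k,0)$, and $\ol{\cM_{\Lg(k,0)}}$ is braided equivalent to $\cM_U$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:glue} and Theorem \ref{thm:DNR}, it suffices to identify the inclusion $V\subset H$ with the diagonal embedding in $V_{E_8}^{\ot k}$.

The Lie algebra $H_1$ is reductive, and each simple ideal generates a simple affine algebra of positive integral level \cite{DMred,DMint}. By Lemma \ref{lem:char}, the nonzero weights of $\mathfrak h$ on $H_1$ are orthogonal projections of roots of $E_8$. They lie in $P$ and have norm at most $2$, so they are roots of $\g$. The same lemma shows that $\theta$ has multiplicity $k$, and that $\tr_{H_1}z_{(0)}^2=60k\,(z,z)$ for $z\in\mathfrak h$.

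Consider the simple ideals $\s_i$ of $H_1$ to which $\g$ projects nontrivially. By Lemma \ref{lem:root}, there are exactly $k$ of them. Let $j_i$ be the Dynkin index of $\g$ in $\s_i$, let $k_i$ be the level of $\s_i$, and let $h_i^\vee$ be its dual Coxeter number. The level of $\g$ is $k=\sum_ij_ik_i$, so $j_i=k_i=1$ for all $i$. The trace identity then gives $\sum_ih_i^\vee=30k$.

The affine algebra generated by $\s_i$ has central charge $c_i=\dim\s_i/(1+h_i^\vee)$. Inspection of the simple types shows that $c_i\ge\frac4{15}h_i^\vee$, with equality only for $E_8$. Hence $\sum_ic_i\ge8k$. On the other hand, the tensor product of these affine algebras is a graded subspace of $H$, and $H$ has the graded dimension of $V_{E_8}^{\ot k}$. Comparing growth as $x\to1$ gives $\sum_ic_i\le8k$. So every $\s_i$ is of type $E_8$. Thus $H$ contains $V_{E_8}^{\ot k}$, and the two are equal because their graded dimensions agree.

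The two conformal vectors on $H$ have the same modes of index $0$ and $1$. As in the proof of Proposition \ref{prop:half}, they differ by $\partial y$ with $y\in H_1$ and $y_{(0)}=0$. Since $H_1$ is semisimple, $y=0$. Finally, an embedding of $\g$ in $E_8$ of index one is unique up to conjugacy \cite{Dynkin}. So an automorphism of $V_{E_8}^{\ot k}$ carries $V$ to the diagonal subalgebra.
\end{proof}

\begin{ex}
For $\g=F_4$ and $k=1$, the algebra $\cW=\cW(10,19)\ot\cW(9,19)$ has central charge $\frac{14}5-168$. Its extension $U$ has lowest weight $-7$. After the change of conformal vector, $U$ becomes $L_{G_2}(1,0)$, of central charge $\frac{14}5$.
\end{ex}

\section{Applications}

In this section we combine Theorem \ref{thm:main} with the results of \cite{DLRW}.

\begin{thm}\label{thm:all}
Let $\g$ be any finite-dimensional simple Lie algebra and $k$ any positive integer. Then Conjecture \ref{conj} holds for $\Lg(k,0)$ and for the parafermion algebra $K(\g,k)$.
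\end{thm}

\begin{proof}
The affine algebras of types $A,B,C,D,E$ are treated in \cite[Theorems 5.7--5.9]{DLRW}. Those of types $G_2$ and $F_4$ are covered by Theorem \ref{thm:main}. By \cite[Corollary 5.12]{DLRW}, realizability for $\Lg(k,0)$ implies realizability for $K(\g,k)$.
\end{proof}

Let $\mathcal G$ be the subgroup of the Witt group of nondegenerate braided fusion categories generated by the classes of all the categories $\cM_{\Lg(k,0)}$. Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO} asked whether $\mathcal G$ contains every pseudo-unitary class. By the next result, a positive answer would place every strongly regular algebra inside a holomorphic one.

\begin{coro}
Every element of $\mathcal G$ is the class of $\cM_U$ for some strongly regular $U$. If $V$ is strongly regular and $[\cM_V]\in\mathcal G$, then $V$ embeds in a strongly regular holomorphic algebra $H$ with strongly regular commutant. If in addition $V$ has no proper simple extension, then Conjecture \ref{conj} holds for $V$.
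\end{coro}

\begin{proof}
Tensor products of strongly regular algebras are strongly regular \cite[Lemma 3.5]{DLRW}. So the classes of such algebras form a monoid. By Theorem \ref{thm:all}, this monoid contains the generators of $\mathcal G$ and their inverses.

Given $V$, choose a strongly regular $U$ with $[\cM_U]=[\cM_V]^{-1}$. Then $\cM_{V\ot U}$ is a Drinfeld center with its positive spherical structure. It therefore contains a Lagrangian algebra with trivial twist \cite{DMNO}. By Theorem \ref{thm:ext}, this algebra defines a holomorphic extension $H$ of $V\ot U$, and $H$ is of CFT type by positivity. By \cite[Lemma 3.4]{DLRW}, the algebras $C_H(V)$ and $C_H(C_H(V))$ are strongly regular. The latter is a simple extension of $V$. If it equals $V$, Theorem \ref{thm:DNR} applies.
\end{proof}

\end{document}
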